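\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\markdef}[1]{\textbf{#1}}
\newcommand{\pre}[2]{{}^{#1}{#2}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\edge}{\mathrel{\mathbf{E}}}
\newcommand{\embeds}{\sqsubseteq}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PROJ}{p}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\trg}{trg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Souslin quasi-orders and chains of witnesses]{Souslin quasi-orders and chains of witnesses:\\ a short proof of invariant universality}
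\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andretta and Motto Ros showed in $\ZF$ that every $\kappa$-Souslin quasi-order on the Cantor space is bi-reducible with embeddability on the combinatorial trees of size $\kappa$ that satisfy a suitable $\LL_{\kappa^+\kappa}$-sentence. We give a short, self-contained proof. It treats all infinite cardinals at once, $\omega$ included, and it produces a sentence of $\LL_{\kappa^+\omega}$. As a consequence the Borel version of the theorem holds for singular $\kappa$ too.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{What was known}

A function $f$ \emph{reduces} a binary relation $R$ to a binary relation $S$ if $x\mathrel{R}y\Leftrightarrow f(x)\mathrel{S}f(y)$ for all $x,y$. Two relations are \emph{bi-reducible} if each reduces to the other. Louveau and Rosendal \cite[Theorem 3.1]{LR05} discovered that every analytic quasi-order reduces, by a Borel function, to the embeddability relation $\embeds$ between countable combinatorial trees. S.~D.~Friedman and Motto Ros \cite{FMR11} then obtained a sharper property, named \emph{invariant universality} in \cite{CMMR13}.

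\begin{theorem}[Friedman--Motto Ros]\label{th:FMR}
Each analytic quasi-order on $\pre{\omega}{2}$ is Borel bi-reducible with embeddability on the countable models of some $\LL_{\omega_1\omega}$-sentence.
\end{theorem}

The analytic sets are the $\omega$-Souslin sets. The main theorem of Andretta and Motto Ros \cite[Theorem 12.15]{AMR22} replaces $\omega$ with an arbitrary cardinal. It needs no choice, so it applies to projective quasi-orders both in models of choice and in models of determinacy. Write $\Mod^\kappa_\sigma$ for the set of models of $\sigma$ with domain $\kappa$.

\begin{theorem}[Andretta--Motto Ros; $\ZF$]\label{th:AMR}
Let $\kappa$ be an infinite cardinal, and let $T$ be a tree on $2\times2\times\kappa$ whose projection $R=\PROJ[T]$ is a quasi-order on $\pre{\omega}{2}$. There are an $\LL_{\kappa^+\kappa}$-sentence $\sigma$, satisfied only by combinatorial trees, and maps $f\colon\pre{\omega}{2}\to\Mod^\kappa_\sigma$ and $h\colon\Mod^\kappa_\sigma\to\pre{\omega}{2}$ such that:
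\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item $f$ reduces $R$ to $\embeds$, and $=$ to $\cong$;
\item $h$ reduces $\embeds$ to $R$, and $\cong$ to $=$;
\item $h(f(x))=x$ and $f(h(X))\cong X$ for all $x\in\pre{\omega}{2}$ and $X\in\Mod^\kappa_\sigma$.
\end{enumerate}
\end{theorem}

For regular $\kappa$ they also show that this is a $\kappa+1$-Borel bi-reduction \cite[Theorem 14.8]{AMR22}. A second construction, which adds an ordering to the trees, makes the class of models $\kappa+1$-Borel as well \cite[Theorem 14.10]{AMR22}. The related results of \cite{MR13,CMMR20} concern quasi-orders on $\pre{\kappa}{2}$. They assume choice and $\kappa^{<\kappa}=\kappa$, and do not cover Theorem~\ref{th:AMR}.

\subsection{What we were after}

The only proof of Theorem~\ref{th:AMR} known to us occupies Sections 10--12 of \cite{AMR22}. It puts $T$ in a normal form, reduces $R$ to an auxiliary quasi-order $\leq_{\max}^\kappa$, and codes the resulting trees by graphs. It then classifies all the models of nine axioms up to isomorphism, and isolates the relevant ones by compactness. The axioms use infinite strings of quantifiers, so the argument requires $\kappa>\omega$. The countable case rests instead on the Lopez-Escobar theorem, and the existence of a direct proof of Theorem~\ref{th:FMR} is left open in \cite[Section 1.1.2]{AMR22}. Our aim was a single elementary argument for all $\kappa$.

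\subsection{What we prove}

\begin{theorem}[$\ZF$]\label{th:main}
Theorem~\ref{th:AMR} holds with $\sigma$ a sentence of $\LL_{\kappa^+\omega}$, and with the following additional property:
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc,start=4]
\item $f$ is continuous for the product topology, and for every open $U\subseteq\pre{\omega}{2}$ there is an $\LL_{\kappa^+\omega}$-sentence $\sigma_U$ with $h^{-1}(U)=\Mod^\kappa_{\sigma_U}$.
\end{enumerate}
\end{theorem}

The proof uses none of the results quoted above. For $\kappa=\omega$ it is a direct proof of Theorem~\ref{th:FMR}. It also yields the two Borel statements of \cite{AMR22} without regularity and without the extra ordering (Corollary~\ref{cor:borel}).

\subsection{How the proof goes}

There are three ideas.

The first is to keep the witnesses of transitivity. Following \cite{LR05}, we represent $y$ by a tree whose branches project onto the $R$-predecessors of $y$, and we obtain embeddings by composing with a witness for $x\mathrel{R}y$. The normal form of \cite[Theorem 2.4]{LR05} and \cite[Lemma 11.4]{AMR22} closes $T$ under composition, discards the intermediate points, and recovers them by K\"onig's lemma. Our nodes instead approximate entire chains $x_0\mathrel{R}x_1\mathrel{R}\dots\mathrel{R}x_n=y$ together with their witnesses. Composition is then concatenation, and any $T$ will do.

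The second is to record $x_0$ in the lengths of the edges. Coding by distances between vertices of large degree also goes back to \cite{LR05}, where it is done by attaching forks, and sparse sets of distances appear in \cite{AMR22}. We subdivide each edge into a path whose length is a power of $3$. Uniqueness of ternary expansions then controls all embeddings.

The third is to name every vertex. As in \cite{FMR11,CMMR13} each node receives an identifying tag, and as in \cite{AMR22} the tags are well-founded trees, recognized through ranks. Our tags all embed in one another, and they make every vertex definable by a formula that does not depend on $y$. The sentence $\sigma$ then just states the atomic diagram in terms of these formulas, so no analysis of its abstract models is needed. Trees of decreasing sequences of ordinals, formulas expressing rank, and this way of describing a structure are standard tools of infinitary logic, in the tradition of \cite{Sco65}.

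\subsection{Annotated content}

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:construction} defines a combinatorial tree $\G_x$ for each $x\in\pre{\omega}{2}$. Section~\ref{sec:completeness} shows that $x\mapsto\G_x$ reduces $R$ to embeddability. Section~\ref{sec:universality} axiomatizes these trees and proves Theorem~\ref{th:main}. Section~\ref{sec:borel} deduces the Borel version.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Sequences and trees}

We work in $\ZF$, and cardinals are initial ordinals. An infinite cardinal $\kappa$ is closed under ordinal addition, and both $\kappa\times\kappa$ and the set $\pre{<\omega}{\kappa}$ of finite sequences from $\kappa$ have size $\kappa$. We write $u\perp u'$ when neither of the sequences $u,u'$ extends the other.

A \markdef{tree on $2\times2\times\kappa$} is a set $T\subseteq\bigcup_{k<\omega}\pre{k}{2}\times\pre{k}{2}\times\pre{k}{\kappa}$ closed under simultaneous restriction. Its \markdef{body} $[T]$ consists of the triples $(x,y,\xi)\in\pre{\omega}{2}\times\pre{\omega}{2}\times\pre{\omega}{\kappa}$ with $(x\rest k,y\rest k,\xi\rest k)\in T$ for all $k$. The \markdef{$\kappa$-Souslin} relations on $\pre{\omega}{2}$ are those of the form $\PROJ[T]=\{(x,y)\mid\exists\xi\ (x,y,\xi)\in[T]\}$. A \markdef{quasi-order} is a reflexive and transitive relation.

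\subsection{Graphs and infinitary logic}

A \markdef{combinatorial tree} is a connected graph without cycles. An \markdef{embedding} is an injection that preserves both edges and non-edges. An injective edge-preserving map between combinatorial trees carries the unique path between two vertices onto the unique path between their images. Hence it preserves distances, and in particular it is an embedding.

The language $\LL$ has one binary relation symbol $\edge$. The logic $\LL_{\kappa^+\omega}$ extends first-order logic by conjunctions and disjunctions of at most $\kappa$ formulas with finitely many free variables in all. It is contained in $\LL_{\kappa^+\kappa}$, which allows strings of fewer than $\kappa$ quantifiers. The $\LL$-structures with domain $\kappa$ form the space $\pre{\kappa\times\kappa}{2}$, which we equip with the product topology.

\section{The main construction}\label{sec:construction}

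From now on $\kappa$, $T$ and $R=\PROJ[T]$ are as in Theorem~\ref{th:AMR}.

\subsection{Chains}

\begin{definition}\label{def:chain}
A \markdef{chain of level} $k\geq1$ is a sequence
\[
t=\seq{u_0,s_1,u_1,\dots,s_n,u_n}\qquad(n\geq0)
\]
with $u_i\in\pre{k}{2}$, $s_i\in\pre{k}{\kappa}$, and $(u_{i-1},u_i,s_i)\in T$ for $1\leq i\leq n$. The only chain of level $0$ is the \markdef{root} $\seq{\emptyset}$. The \markdef{source} $\src(t)$ and the \markdef{target} $\trg(t)$ of a chain are its first and last entries.

A chain $t$ of level $k\geq1$ has a \markdef{predecessor} $t^\star$ of level $k-1$. This is the root if $k=1$, and otherwise it is obtained by restricting every entry of $t$ to $k-1$.
\end{definition}

Note that $\seq{u}$ is a chain with source and target $u$, for every $u\in\pre{<\omega}{2}$. The set $C$ of all chains has size at most $\kappa$. Fix injections
\[
\nu\colon C\to\kappa\qquad\text{and}\qquad\#\colon\pre{<\omega}{2}\to\omega.
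\]

\subsection{The combinatorial trees $\G$ and $\G_x$}

\begin{definition}\label{def:G}
The graph $\G$ is obtained from the set of vertices $C$ in two steps.
\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=2pc]
\item For each chain $t$ other than the root, join $t^\star$ to $t$ by a path of length $3^{\#(\src(t))}$ whose inner vertices are new. This path is the \markdef{link} of $t$.
\item For each chain $t$, add a new vertex $(t,a)$ for every nonempty strictly decreasing $a\in\pre{<\omega}{\kappa}$ with $a(0)\neq\nu(t)$. These vertices form the \markdef{tag} of $t$. The \markdef{rank} of $(t,a)$ is the last entry of $a$. Its \markdef{parent} is obtained by deleting that entry, where $(t,\emptyset)$ stands for $t$. Join each tag vertex to its parent.
\end{enumerate}
The inner vertices of the link of $t$ and the vertices of the tag of $t$ are given the same target as $t$. For $x\in\pre{\omega}{2}$, let $\G_x$ be the subgraph of $\G$ induced on
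\[
\{v\in\G\mid\trg(v)\subseteq x\}.
\]
\end{definition}

By a \markdef{child} of $v$ we always mean a tag vertex with parent $v$. Distinct children of $v$ have distinct ranks, and the set of these ranks is
\begin{equation}\label{eq:ranks}
\begin{cases}
\kappa\setminus\{\nu(v)\}&\text{if $v$ is a chain,}\\
\{\gamma\mid\gamma<\beta\}&\text{if $v$ is a tag vertex of rank $\beta$,}\\
\emptyset&\text{if $v$ is an inner vertex of a link.}
\end{cases}
\end{equation}

Clearly $\G$ is a combinatorial tree of size $\kappa$. Since $\trg(t^\star)\subseteq\trg(t)$, the graph $\G_x$ consists of a set of chains closed under predecessors, together with their links and tags. So $\G_x$ is a combinatorial tree too. By \eqref{eq:ranks}, its vertices of degree $\kappa$ are exactly its chains.

\section{Completeness}\label{sec:completeness}

\begin{proposition}\label{prop:complete}
For all $x,y\in\pre{\omega}{2}$, we have $x\mathrel{R}y$ if and only if $\G_x\embeds\G_y$.
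\end{proposition}

\begin{proof}
Suppose that $(x,y,\xi)\in[T]$. We define an embedding $e\colon\G_x\to\G_y$ that fixes the root. A chain $t\in\G_x$ of level $k\geq1$ has target $x\rest k$, so
\[
e(t)=t\conc\seq{\xi\rest k,\,y\rest k}
\]
is a chain in $\G_y$. On chains, $e$ is injective, preserves sources, and satisfies $e(t^\star)=e(t)^\star$. The links of $t$ and $e(t)$ therefore have the same length, and we let $e$ map the first onto the second. On the tag of any chain $t\in\G_x$ put
\[
e\bigl(t,\seq{\beta}\conc a\bigr)=\bigl(e(t),\seq{\beta'}\conc a\bigr),\qquad\text{where }\beta'=\nu(e(t))+1+\beta.
\]
This is a tag vertex because $\beta\leq\beta'<\kappa$ and $\beta'\neq\nu(e(t))$. As $\beta\mapsto\beta'$ is injective, $e$ is injective. It preserves edges, so it is an embedding.

Conversely, let $e\colon\G_x\to\G_y$ be an embedding and set $t_k=e(\seq{x\rest k})$. Each $t_k$ has degree $\kappa$, so it is a chain. Fix $k\geq1$. Since $e$ preserves distances, the path from $t_{k-1}$ to $t_k$ has length $3^{\#(x\rest k)}$.

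A path between two chains descends through whole links towards the root, and then ascends through whole links. It thus uses the links of at most two chains of each level. The length of the link of $t$ determines $\src(t)$, and hence the level of $t$, so the path uses at most two links of each length. By uniqueness of expansions in base $3$, the path from $t_{k-1}$ to $t_k$ is a single link of length $3^{\#(x\rest k)}$. That is,
\[
\{t_{k-1},t_k\}=\{t^\star,t\}\quad\text{for some chain $t$ with source $x\rest k$.}
\]
So the level of $t_k$ is $k-1$ or $k$. The same fact for $k+1$ shows that it is $k$ or $k+1$. Hence $t_k$ has level $k$ and $t_k=t$. As $t_k\in\G_y$, we conclude that
\[
t_k^\star=t_{k-1},\qquad\src(t_k)=x\rest k,\qquad\trg(t_k)=y\rest k\qquad(k\geq1).
\]
The chains $t_1,t_2,\dots$ therefore have the same number of entries and extend one another entry by entry. Their entrywise union is a sequence $\seq{x_0,\xi_1,x_1,\dots,\xi_n,x_n}$ with $x_0=x$, $x_n=y$, and $(x_{i-1},x_i,\xi_i)\in[T]$ for $1\leq i\leq n$. Since $R$ is reflexive and transitive, $x\mathrel{R}y$.
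\end{proof}

\section{Invariant universality}\label{sec:universality}

Fix a well-ordering of $\G$ of type $\kappa$. We use it to index the conjunctions and disjunctions over vertices below.

\subsection{Naming the vertices}

For $\beta<\kappa$ define recursively, reusing the three variables $z,z',z''$ in rotation,
\begin{align*}
\theta_\beta(z,z')&:\quad z\edge z'\ \wedge\ \bigwedge_{\gamma<\beta}\exists z''\,\bigl(z''\neq z\wedge\theta_\gamma(z',z'')\bigr),\\
\rho_\beta(z,z')&:\quad\theta_\beta(z,z')\wedge\neg\theta_{\beta+1}(z,z').
\end{align*}

\begin{lemma}\label{lem:rank}
For $v,w\in\G_x$, we have $\G_x\models\rho_\beta[v,w]$ if and only if $w$ is a child of $v$ of rank $\beta$.
\end{lemma}

\begin{proof}
For adjacent $v,w\in\G_x$, let $r(v,w)$ be the rank of $w$ if $w$ is a child of $v$, and let $r(v,w)=\kappa$ otherwise. We claim that for every $\gamma<\kappa$,
\begin{equation}\label{eq:r}
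r(v,w)>\gamma\iff w\text{ has a neighbor }w'\neq v\text{ in $\G_x$ with }r(w,w')\geq\gamma.
\end{equation}
If $w$ is a child of $v$, then its other neighbors are its children, and \eqref{eq:r} follows from \eqref{eq:ranks}. Otherwise $r(v,w)=\kappa$, and we must find $w'$. If $w$ is a chain, it has $\kappa$ many children of rank at least $\gamma$, and any of them other than $v$ will do. If $w$ is an inner vertex of a link, take its other neighbor. If $w$ is a tag vertex, take its parent. In the last two cases $r(w,w')=\kappa$.

By \eqref{eq:r} and induction on $\beta<\kappa$, we have $\G_x\models\theta_\beta[v,w]$ exactly when $v,w$ are adjacent and $r(v,w)\geq\beta$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:names}
There are $\LL_{\kappa^+\omega}$-formulas $\seq{\varphi_v(z)\mid v\in\G}$ such that for all $x\in\pre{\omega}{2}$, $v\in\G$ and $w\in\G_x$,
\[
\G_x\models\varphi_v[w]\iff w=v.
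\]
\end{lemma}

\begin{proof}
For a chain $t$, let $\varphi_t(z)$ be
\[
\exists z'\,\rho_{\nu(t)+1}(z,z')\ \wedge\ \neg\exists z'\,\rho_{\nu(t)}(z,z').
\]
By \eqref{eq:ranks} and the injectivity of $\nu$, the only vertex with a child of rank $\nu(t)+1$ and no child of rank $\nu(t)$ is $t$. So this formula works, by Lemma~\ref{lem:rank}.

For a tag vertex $v$ of rank $\beta$ with parent $v'$, let $\varphi_v(z)$ be
\[
\exists z'\,\bigl(\varphi_{v'}(z')\wedge\rho_\beta(z',z)\bigr).
\]
This is a recursion on the length of the sequence in $v$. It works by Lemma~\ref{lem:rank}, because $v$ is the only child of $v'$ of rank $\beta$.

Finally, let $t^\star=v_0,v_1,\dots,v_\ell=t$ be the link of $t$. For $0<j<\ell$, let $\varphi_{v_j}(z)$ be
\[
\exists z_0\dots\exists z_\ell\,\Bigl(\varphi_{t^\star}(z_0)\wedge\varphi_t(z_\ell)\wedge z=z_j\wedge\bigwedge_{i<\ell}z_i\edge z_{i+1}\Bigr).
\]
If $t\notin\G_x$, then $v_j\notin\G_x$ and the formula has no solution in $\G_x$. If $t\in\G_x$, then the link is the only walk of length $\ell$ from $t^\star$ to $t$, so $v_j$ is the only solution.
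\end{proof}

Let $\varepsilon_v$ be the sentence $\exists z\,\varphi_v(z)$. By Lemma~\ref{lem:names},
\begin{equation}\label{eq:eps}
\G_x\models\varepsilon_v\iff\trg(v)\subseteq x.
\end{equation}
Applying this to the chains $v=\seq{x\rest k}$ gives
\begin{equation}\label{eq:iso}
\G_x\cong\G_y\iff x=y.
\end{equation}

\subsection{A sentence describing the trees $\G_x$}

For $v,w\in\G$, let $\delta_{v,w}(z,z')$ be the conjunction of those formulas among $z=z'$, $z\neq z'$, $z\edge z'$ and $\neg(z\edge z')$ that hold of $(v,w)$ in $\G$. Let $\sigma$ be the conjunction of the following three $\LL_{\kappa^+\omega}$-sentences:
\begin{gather}
\forall z\,\bigvee_{v\in\G}\varphi_v(z),\tag{$\sigma_1$}\\
\bigwedge_{v,w\in\G}\forall z\,\forall z'\,\bigl(\varphi_v(z)\wedge\varphi_w(z')\Rightarrow\delta_{v,w}(z,z')\bigr),\tag{$\sigma_2$}\\
\bigwedge_{k<\omega}\ \bigvee_{u\in\pre{k}{2}}\ \Bigl(\bigwedge_{\trg(v)\subseteq u}\varepsilon_v\ \wedge\bigwedge_{\trg(v)\perp u}\neg\varepsilon_v\Bigr).\tag{$\sigma_3$}
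\end{gather}

\begin{proposition}\label{prop:axioms}
An $\LL$-structure satisfies $\sigma$ if and only if it is isomorphic to $\G_x$ for some $x\in\pre{\omega}{2}$.
\end{proposition}

\begin{proof}
Each $\G_x$ satisfies $\sigma_1$ and $\sigma_2$ by Lemma~\ref{lem:names}. It satisfies $\sigma_3$ by \eqref{eq:eps}, with $u=x\rest k$.

Conversely, let $X\models\sigma$. Each $p\in X$ satisfies some $\varphi_v$ by $\sigma_1$, and this $v$ is unique by $\sigma_2$ with $z=z'=p$. By $\sigma_2$ again, the map $p\mapsto v$ is an embedding of $X$ into $\G$. Its range is $W=\{v\in\G\mid X\models\varepsilon_v\}$.

For each $k$, let $u_k\in\pre{k}{2}$ be the lexicographically least witness for $\sigma_3$. Then $\seq{u_k}\in W$, so $u_k\perp u_j$ fails for every $j$. Thus $x=\bigcup_ku_k$ belongs to $\pre{\omega}{2}$. Now let $v\in\G$ have a target of length $k$. If $\trg(v)=u_k$ then $v\in W$. Otherwise $\trg(v)\perp u_k$, and $v\notin W$. So $W$ is the set of vertices of $\G_x$, and $X\cong\G_x$.
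\end{proof}

\subsection{The reductions}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\sigma$ as above. By Proposition~\ref{prop:axioms}, its models are combinatorial trees.

To define $f$ we copy each $\G_x$ onto $\kappa$. For $u\in\pre{<\omega}{2}$, the set of vertices with target $u$ contains the tag of $\seq{u}$, so it has size $\kappa$. Let $\seq{v_{u,\alpha}\mid\alpha<\kappa}$ be its increasing enumeration in our well-ordering of $\G$. Then $(k,\alpha)\mapsto v_{x\rest k,\alpha}$ is a bijection from $\omega\times\kappa$ onto $\G_x$. Identify $\omega\times\kappa$ with $\kappa$ by a fixed bijection, and let $f(x)$ be the resulting copy of $\G_x$ on $\kappa$. Whether $(k,\alpha)$ and $(k',\alpha')$ are adjacent in $f(x)$ depends only on $x\rest\max\{k,k'\}$, so $f$ is continuous.

By Proposition~\ref{prop:axioms} and \eqref{eq:iso}, $f$ takes values in $\Mod^\kappa_\sigma$, and for each $X\in\Mod^\kappa_\sigma$ there is exactly one $x$ with $X\cong f(x)$. Let $h(X)$ be this $x$. Then (c) holds by definition. Part (a) is Proposition~\ref{prop:complete} together with \eqref{eq:iso}, and (b) follows from (a) and (c).

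Finally, \eqref{eq:eps} gives $u\subseteq h(X)\Leftrightarrow X\models\varepsilon_{\seq{u}}$. For an open set $U\subseteq\pre{\omega}{2}$ we may therefore let $\sigma_U$ be $\sigma\wedge\bigvee_u\varepsilon_{\seq{u}}$, where $u$ ranges over the finite sequences all of whose extensions in $\pre{\omega}{2}$ lie in $U$. This proves (d).
\end{proof}

\section{Topological complexity}\label{sec:borel}

The \markdef{$\kappa+1$-Borel} sets are generated from the open sets by complements and unions of length at most $\kappa$. Such a set is \markdef{effective} if it has a code, that is, a labelled well-founded tree on $\kappa$ recording how it is generated.

\begin{corollary}[$\ZF$]\label{cor:borel}
For every infinite cardinal $\kappa$, the set $\Mod^\kappa_\sigma$ and the sets $h^{-1}(U)$, for $U\subseteq\pre{\omega}{2}$ open, are effective $\kappa+1$-Borel subsets of $\pre{\kappa\times\kappa}{2}$.
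\end{corollary}

\begin{proof}
Consider the sets $\{X\in\pre{\kappa\times\kappa}{2}\mid X\models\psi[\vec\alpha]\}$, where $\psi$ is a subformula of $\sigma$ or $\sigma_U$ and $\vec\alpha$ is a finite tuple from $\kappa$. For atomic $\psi$ they are clopen. Negations give complements. Our conjunctions and disjunctions give intersections and unions indexed by subsets of $\kappa$, and so do the quantifiers. Recursion on $\psi$ therefore produces the required codes.
\end{proof}

The bounded topology used in \cite{AMR22} refines the product topology, so Corollary~\ref{cor:borel} holds for it too. Since $f$ is continuous, $f$ and $h$ form an effective $\kappa+1$-Borel bi-reduction in the sense of \cite[Definition 14.2]{AMR22}. We thus recover Theorems 14.8 and 14.10 of \cite{AMR22} from one construction, for singular as well as regular $\kappa$.

\begin{thebibliography}{CMMR20}

\bibitem[AMR22]{AMR22}
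A.~Andretta and L.~Motto~Ros, \emph{Souslin quasi-orders and bi-embeddability of uncountable structures}, Mem. Amer. Math. Soc. \textbf{277} (2022), no.~1365. arXiv:1609.09292.

\bibitem[CMMR13]{CMMR13}
R.~Camerlo, A.~Marcone, and L.~Motto~Ros, \emph{Invariantly universal analytic quasi-orders}, Trans. Amer. Math. Soc. \textbf{365} (2013), no.~4, 1901--1931.

\bibitem[CMMR20]{CMMR20}
F.~Calderoni, H.~Mildenberger, and L.~Motto~Ros, \emph{Uncountable structures are not classifiable up to bi-embeddability}, J. Math. Log. \textbf{20} (2020), no.~1. arXiv:1903.08091.

\bibitem[FMR11]{FMR11}
S.~D. Friedman and L.~Motto~Ros, \emph{Analytic equivalence relations and bi-embeddability}, J. Symbolic Logic \textbf{76} (2011), no.~1, 243--266.

\bibitem[LR05]{LR05}
A.~Louveau and C.~Rosendal, \emph{Complete analytic equivalence relations}, Trans. Amer. Math. Soc. \textbf{357} (2005), no.~12, 4839--4866.

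\bibitem[MR13]{MR13}
L.~Motto~Ros, \emph{The descriptive set-theoretical complexity of the embeddability relation on models of large size}, Ann. Pure Appl. Logic \textbf{164} (2013), no.~12, 1454--1492.

\bibitem[Sco65]{Sco65}
D.~Scott, \emph{Logic with denumerably long formulas and finite strings of quantifiers}, The Theory of Models (Berkeley, 1963), North-Holland, Amsterdam, 1965, pp.~329--341.

\end{thebibliography}

\end{document}
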